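# A finite-dimensional proof of Ramras's theorem on the stable moduli space of flat connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramras determined the homotopy type of the stable moduli space of flat unitary connections on every closed aspherical surface, using Yang–Mills theory and deformation K-theory. We prove the full theorem with linear algebra, finite-dimensional Morse theory and the equivariant Whitehead theorem. An explicit direct-sum map reduces every surface to the torus or the Klein bottle, where the moduli space is computed by diagonalizing matrices.

## 1. Introduction

For a finitely generated group $\Gamma$, put
$$M_n(\Gamma)=\operatorname{Hom}(\Gamma,U(n))/U(n),\qquad M(\Gamma)=\operatorname{colim}_n M_n(\Gamma),$$
where the maps add a trivial summand. For $\Gamma=\pi_1\Sigma$, this is the stable moduli space of flat unitary connections on $\Sigma$, as defined in [R2, §5].

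**Theorem A** (Ramras [R2]). *Let $\Sigma$ be a closed connected aspherical surface.*

1. *If $\Sigma$ is orientable, then $M(\pi_1\Sigma)$ is homotopy equivalent to $\operatorname{Sym}^\infty\Sigma$.*
2. *If $\Sigma$ is non-orientable, then $M(\pi_1\Sigma)$ is homotopy equivalent to $(S^1)^k\sqcup(S^1)^k$, where $k=\operatorname{rank}H^1(\Sigma;\mathbb Z)$.*

### Previous work

The only earlier proof I know is that of [R2], which builds on [R1]. It has three layers.

- The analytic layer uses Morse theory for the Yang–Mills functional on Sobolev spaces of connections, due to Atiyah–Bott, Daskalopoulos, Råde and Ho–Liu. It also uses Uhlenbeck compactness and infinite-dimensional transversality.
- The second layer uses the group completion theorem to compute deformation K-theory and prove excision for connected sums.
- The third layer passes to moduli spaces by Lawson's Bott cofiber sequence [L], a theorem about modules over the ring spectrum $ku$.

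Lawton–Ramras [LR] and Jeffrey–Ramras–Weitsman [JRW] obtain refinements, taking Theorem A as input. The comparison with topological K-theory is developed further in [R3].

### What is new

The contribution of this paper is a proof that uses none of these three layers. It does not use Bott periodicity or Riemann–Roch either.

Let $r=-\chi(\Sigma)\ge0$, and write $\Gamma=\pi_1\Sigma=\langle a,b,y_1,\dots,y_r\mid w\rangle$, where
$$w=[a,b][y_1,y_2]\cdots[y_{r-1},y_r]\qquad\text{or}\qquad w=a^2\,\big(b(y_1\cdots y_r)^{-1}\big)^2\,y_1^2\cdots y_r^2,$$
according as $\Sigma$ is orientable or not. The second word is the usual $x_1^2\cdots x_{r+2}^2$ after a change of free basis.

If the $y_j$ are made central, $w$ becomes $w_0=[a,b]$ or $w_0=a^2b^2$. So there is a homomorphism $\Gamma\to\Gamma_0\times\mathbb Z^r$, where $\Gamma_0=\langle a,b\mid w_0\rangle$ is the group of the torus or the Klein bottle. Pulling back a representation from each of the $r+1$ factors and taking the direct sum gives a map
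$$\phi\colon M(\Gamma_0)\times M(\mathbb Z)^r\longrightarrow M(\Gamma).$$

**Theorem B.** *The map $\phi$ is a homotopy equivalence.*

Theorem A follows from Theorem B and a direct calculation for $\Gamma_0$ (§5). The proof of Theorem B has two steps.

1. The fibre of $w\colon U(n)^{r+2}\to U(n)$ approximates its homotopy fibre (§§3–4). This is Morse theory for a polynomial on a product of unitary groups. Its Hessian is a Cayley transform, whose negative eigenvalues we count with a determinant.
2. Consequently the direct-sum map is highly connected *before* dividing by conjugation. By Schur's lemma, its restriction to any fixed set is a product of maps of the same kind. It can therefore be inverted stably and equivariantly, and the inverse descends to the quotient (§6).

### Credit for ideas

Step 1 is the finite-dimensional counterpart of the connectivity theorem in [R2, §3], and it is proved here from scratch. The polynomial is Wilson's lattice action [W], and the use of broken geodesics follows Milnor [Mi]. Our index bound is a lattice analogue of Atiyah and Bott's formula [AB], and we use the orientation cover as Ho and Liu do [HL]. Lemma 2 is a spectral-flow count of a familiar kind. The use of large representations in step 2 is standard in global homotopy theory [S].

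## 2. Standard tools

A map is *$k$-connected* if, at all base points, it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. For example, $U(n)\to U(n')$ is $2n$-connected for $n'\ge n$. Matrices carry the Hilbert–Schmidt norm. The *index* of a possibly degenerate quadratic or Hermitian form is the number of its negative eigenvalues.

Besides basic homotopy theory and Morse theory, we use four general facts.

**(F1)** A compact invariant real algebraic subset of a representation of a compact Lie group $G$ is a finite $G$-CW complex [PS].

**(F2)** Suppose a $G$-map $Y\to Y'$ is $k$-connected on $H$-fixed sets for every closed $H\le G$. Then $[Z,Y]^G\to[Z,Y']^G$ is bijective for every $G$-CW complex $Z$ of dimension less than $k$ [Ma, §I.3].

**(F3)** A map is a weak equivalence if it is one over every finite intersection of members of some open cover of its target [H, Corollary 4K.2].

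**(F4)** For a connected finite complex $Z$, we have $\operatorname{Sym}^\infty Z\simeq\prod_{i\ge1}K(H_i(Z),i)$ (Dold–Thom; see [H, §4.K]). Multiplication $\operatorname{Sym}^jS^1\to S^1$ is a homotopy equivalence for $j\ge1$ [Mo].

By (F1), each $M_n(\Gamma)$ is a finite CW complex, hence an absolute neighbourhood retract (ANR). The map $M_n(\Gamma)\to M_{n+1}(\Gamma)$ is injective, by uniqueness of the decomposition into irreducibles. A closed embedding of ANRs is a cofibration. So $M(\Gamma)$ is homotopy equivalent to the mapping telescope, and has CW homotopy type. Every compact subset of $M(\Gamma)$ lies in some $M_n(\Gamma)$. Direct sum makes $M(\Gamma)$ a commutative topological monoid.

We need Morse theory in the following form (compare [Mi, §22]).

**Lemma 1.** *Let $N$ be a manifold and $f\colon N\to[0,1)$ a smooth function such that $N^c=\{f\le c\}$ is compact for every $c<1$. Suppose that $N^0$ is an ANR and that every critical point outside $N^0$ has index at least $n$. Then $N^0\to N$ is $(n-1)$-connected.*

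*Proof.* Since $N^0$ is a compact ANR, some neighbourhood of it deforms into $N^0$ within $N$, keeping $N^0$ fixed. This neighbourhood contains $N^\varepsilon$ for a small regular value $\varepsilon>0$.

Let $c\in(\varepsilon,1)$ be a regular value. On $f^{-1}[\varepsilon,c]$, approximate $f$ in the $C^2$ topology by a Morse function that agrees with $f$ near the boundary. By compactness, the critical points of a close enough approximation still have index at least $n$. So, up to homotopy, $N^c$ is obtained from $N^\varepsilon$ by attaching cells of dimension at least $n$.

A map $(D^i,\partial D^i)\to(N,N^0)$ lands in some such $N^c$. If $i<n$, it deforms relative to the boundary into $N^\varepsilon$, and then into $N^0$. ∎

## 3. The index of the Wilson action

### Counting negative eigenvalues

For a unitary operator $S$ on a finite-dimensional space, let $\alpha(S)$ be the sum of the arguments of its eigenvalues, each taken in $(0,2\pi]$. If $1-S$ is invertible, the Cayley transform
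$$C=-i(1+S)(1-S)^{-1}$$
is self-adjoint, and $2(1-S)^{-1}=1+iC$.

**Lemma 2.** *Let $S,T$ be unitary, with $1-S$ invertible and $T^2=1$. On $E=\ker(T+1)$, the Hermitian form $\langle Cz,z\rangle$ has index at least*
$$\frac{\alpha(S)+\pi\dim E-\alpha(TS)}{2\pi}.$$

*Proof.* Let $\Pi$ be the orthogonal projection onto $E$. The path $S_t=e^{it\Pi}S$, for $0\le t\le\pi$, runs from $S$ to $TS$. List its eigenvalues as $e^{i\varphi_j(t)}$, with $\varphi_j$ continuous and $0<\varphi_j(0)<2\pi$. Taking determinants gives
$$\sum_j\varphi_j(\pi)=\alpha(S)+\pi\dim E.$$
Define integers $k_j$ by $\varphi_j(\pi)-2\pi k_j\in(0,2\pi]$. Then $\sum k_j$ is the number in the statement. By the intermediate value theorem, $\varphi_j(t)\in2\pi\mathbb Z$ for at least $k_j$ values of $t\in(0,\pi)$. Hence
$$\sum_{0<t<\pi}\dim\ker(S_t-1)\ge\sum_jk_j.$$

If $S_tv=v$, then $Sv=e^{-it\Pi}v$. So $z=(1-S)v=(1-e^{-it})\Pi v$ lies in $E$, and
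$$\Pi Cz=-i(1+e^{-it})\Pi v=-\cot(t/2)\,z.$$
Thus $1-S$ embeds $\ker(S_t-1)$ in the eigenspace of $\Pi C|_E$ with eigenvalue $-\cot(t/2)$. For $0<t<\pi$, these eigenvalues are distinct and negative. ∎

### Lattice connections

Present $\Sigma$ as a union of polygons with sides glued in pairs, allowing monogons and bigons. Let $c_0,c_1,c_2$ be the numbers of vertices, edges and faces. Let $D$ be the set of oriented edges, and let $\tau\colon D\to D$ reverse orientation.

A *lattice connection* is a family $x=(x_d)_{d\in D}$ in $U(n)$ with $x_{\tau d}=x_d^{-1}$. These families form the manifold $U(n)^{c_1}$. The *holonomy* of a face is the product of the $x_d$ around it, defined up to conjugation and inversion. The *Wilson action* is
$$f(x)=\sum_{\text{faces}}\|\text{holonomy}-1\|^2.$$

Call $x$ *small* if every summand is less than $1$. The eigenvalues of the holonomies are then of the form $e^{i\lambda}$ with $|\lambda|<\pi/2$.

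If $\Sigma$ is oriented, we traverse all faces positively and define the *degree* of a small $x$ to be $\frac1{2\pi}\sum\lambda$, summed over all faces and eigenvalues. The product of the determinants of the holonomies is $1$. So the degree is an integer, and it is locally constant.

**Proposition 3.** *Suppose $\chi(\Sigma)\le0$. Let $x$ be a small critical point of $f$ with $f(x)>0$, of degree zero if $\Sigma$ is orientable. Then $x$ has index at least $n$.*

*Proof.* In Steps 1–4, $\Sigma$ is oriented.

**Step 1: the critical point equation.** Let $\sigma d$ be the edge following $d$ around the face on its left. The cycles of $\sigma$ are the faces. The cycles of $\sigma\tau$ are the sets of edges leaving a given vertex. Put
$$h_d=x_dx_{\sigma d}\cdots x_{\sigma^{\ell-1}d},$$
where $\ell$ is the length of the face. Regard $h=(h_d)$ as an element of the algebra $\mathcal A=\operatorname{Mat}_n(\mathbb C)^D$, with inner product $\langle u,v\rangle=\sum_d\operatorname{tr}(u_dv_d^*)$. Define unitary $*$-automorphisms of $\mathcal A$ by
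$$(Sz)_d=x_dz_{\sigma d}x_d^{-1},\qquad (Tz)_d=x_dz_{\tau d}x_d^{-1}.$$
Then $Sh=h$, $T^2=1$ and $(TSz)_d=z_{\sigma\tau d}$.

Tangent vectors at $x$ are the $\xi\in\mathcal A$ with $\xi^*=-\xi$ and $T\xi=-\xi$. Such a vector gives the curve $x_d(t)=e^{t\xi_d}x_d$. Since $\|h_d-1\|^2=2n-2\operatorname{Re}\operatorname{tr}h_d$, we have, all along this curve,
$$\dot f=-2\operatorname{Re}\sum_d\operatorname{tr}(\xi_dh_d)=2\operatorname{Re}\langle h,\xi\rangle.\tag{1}$$

At a critical point, $h-h^*$ is therefore orthogonal to every $\xi$, so it is fixed by $T$. A unitary matrix with spectrum in the open right half-plane is determined by its skew-Hermitian part. Hence
$$Th=h=Sh.$$
It follows that $h_d$ depends only on the initial vertex of $d$. Since $\Sigma$ is connected, all the $h_d$ are conjugate. Let their eigenvalues be $e^{i\lambda}$, where $|\lambda|<\pi/2$, with multiplicities $n_\lambda$.

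**Step 2: integrality.** Choose a basis of the $e^{i\lambda}$-eigenspace at each vertex. The matrix $x_d$ maps the eigenspace at the end of $d$ to the one at its start. The product over $d\in D$ of the resulting determinants is $1$, since $d$ and $\tau d$ cancel. Grouping the factors by faces gives
$$c_2n_\lambda\lambda\in2\pi\mathbb Z.$$

Degree zero means that $\sum n_\mu\mu=0$. As $f(x)>0$, the largest angle $\lambda_0$ is positive. Keeping only the terms with $\lambda=\lambda_0$, we obtain
$$c_2\sum_{\lambda>\mu}n_\lambda n_\mu(\lambda-\mu)\ \ge\ c_2n_{\lambda_0}\sum_\mu n_\mu(\lambda_0-\mu)\ =\ n\,c_2n_{\lambda_0}\lambda_0\ \ge\ 2\pi n.\tag{2}$$

**Step 3: the Hessian.** The algebra $\mathcal A$ is the orthogonal sum of the spaces
$$W_{\lambda\mu}=\{z:\ hz=e^{i\lambda}z,\ \ zh=e^{i\mu}z\}.$$
Each is preserved by $S$ and $T$, and $W_{\lambda\mu}^*=W_{\mu\lambda}$. On the coordinates of $W_{\lambda\mu}$ belonging to a face of length $\ell$, we have $S^\ell=e^{i(\lambda-\mu)}$. So for $\lambda\ne\mu$, the Cayley transform $C$ of $S$ is defined on $W_{\lambda\mu}$.

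By (1), the Hessian is $Q(\xi)=2\operatorname{Re}\langle\dot h,\xi\rangle$. Differentiating $h_d=x_dh_{\sigma d}x_d^{-1}$ gives $(1-S)\dot h=\xi h-h\xi$. For $\lambda\neq\mu$, the components in $W_{\lambda\mu}$ therefore satisfy
$$2\dot h_{\lambda\mu}=(e^{i\mu}-e^{i\lambda})(1+iC)\,\xi_{\lambda\mu}.$$
This component contributes to $Q(\xi)$ the amount
$$(\cos\mu-\cos\lambda)\|\xi_{\lambda\mu}\|^2+(\sin\lambda-\sin\mu)\langle C\xi_{\lambda\mu},\xi_{\lambda\mu}\rangle.$$
Now $\xi_{\mu\lambda}=-\xi_{\lambda\mu}^*$ and $C(z^*)=-(Cz)^*$. So in the contributions of $(\lambda,\mu)$ and $(\mu,\lambda)$, the cosine terms cancel and the sine terms are equal.

Put $E_{\lambda\mu}=W_{\lambda\mu}\cap\ker(T+1)$ and $E=\bigoplus_{\lambda>\mu}E_{\lambda\mu}$. The map $z\mapsto z-z^*$ embeds $E$ in the tangent space, and
$$Q(z-z^*)=2\sum_{\lambda>\mu}(\sin\lambda-\sin\mu)\,\langle Cz_{\lambda\mu},z_{\lambda\mu}\rangle.\tag{3}$$
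This is a Hermitian form on $E$, and each coefficient $\sin\lambda-\sin\mu$ is positive.

**Step 4: the count.** Suppose that a unitary operator cyclically permutes $\ell$ orthogonal summands of dimension $\nu$, and that its $\ell$-th power is $e^{i\theta}$ with $0<\theta\le2\pi$. Its eigenvalues have arguments $(\theta+2\pi j)/\ell$ for $0\le j<\ell$, each with multiplicity $\nu$. So its value of $\alpha$ is $\nu(\theta+\pi(\ell-1))$.

Work on $W_{\lambda\mu}$ with $\lambda>\mu$, and put $\nu=n_\lambda n_\mu$. Apply this formula to $S$ face by face, with $\theta=\lambda-\mu$. Apply it to $TS$ vertex by vertex, with $\theta=2\pi$. In both cases the lengths add up to $2c_1$, so
$$\alpha(S)=\nu\big(c_2(\lambda-\mu)+2\pi c_1-\pi c_2\big),\qquad \alpha(TS)=\nu(2\pi c_1+\pi c_0).$$
Since $T$ exchanges coordinates in pairs, $\dim E_{\lambda\mu}=\nu c_1$. By Lemma 2, the Hermitian form (3) has index at least
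$$\sum_{\lambda>\mu}n_\lambda n_\mu\left(\frac{c_2(\lambda-\mu)}{2\pi}-\frac{\chi(\Sigma)}2\right).\tag{4}$$
By (2) and $\chi(\Sigma)\le0$, this is at least $n$. So the real index of $Q$ is at least $2n$.

**Step 5: non-orientable surfaces.** Lift $x$ to the orientation double cover, which is connected and has $\chi\le0$. Write $d\mapsto d'$ for the deck involution. It acts isometrically on lattice connections upstairs and preserves their Wilson action $\tilde f$. Its fixed set is the manifold of lattice connections on $\Sigma$, where $\tilde f=2f$.

At a fixed point, the gradient of $\tilde f$ is tangent to the fixed set. So the lift of $x$ is critical. It is small, and it has degree zero because the two lifts of a face have inverse holonomies up to conjugacy. Thus Steps 1–4 apply upstairs.

The deck involution exchanges left and right. So $h_{d'}$ is the holonomy of the face on the right of $d$, read starting along $d$. This is $(Th)_d^{-1}=h_d^{-1}$. Consequently the formula
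$$(\kappa z)_d=-z_{d'}^*$$
maps $E_{\lambda\mu}$ to $E_{-\mu,-\lambda}$, and defines a conjugate-linear involution of $E$.

Under $z\mapsto z-z^*$, the involution $\kappa$ corresponds to the deck involution, so it preserves the form (3). That Hermitian form is therefore the complexification of its restriction to the real subspace $E^\kappa$. The restriction thus has real index at least $n$. Vectors in $E^\kappa$ are tangent to the manifold of lattice connections on $\Sigma$, which proves the proposition. ∎

## 4. The fibre and the homotopy fibre

Let
$$X_n=\operatorname{Hom}(\Gamma,U(n))=w^{-1}(1)\subset U(n)^{r+2}.$$
Let $F_n$ be the space of pairs $(x,\gamma)$, where $x\in U(n)^{r+2}$ and $\gamma\colon[0,1]\to U(n)$ is a path from $1$ to $w(x)$. In the orientable case $\det\gamma$ is a loop, and we require its winding number to be zero. Thus $F_n$ is a union of components of the homotopy fibre of $w$. Constant paths embed $X_n$ in $F_n$.

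**Proposition 4.** *The inclusion $X_n\to F_n$ is $(n-1)$-connected.*

*Proof.* A change of free basis does not affect the statement. So we may take $w$ to be the boundary word of the standard one-vertex polygon for $\Sigma$.

Consider a map $(D^i,\partial D^i)\to(F_n,X_n)$ with $i<n$. For large $L_0$, each path in this compact family is uniformly close to the broken geodesic through its values at the times $l/L_0$. Deform the paths to these broken geodesics, fixing endpoints and constant paths. Their speeds are now bounded by some $c$.

Choose a multiple $L$ of $L_0$ with $L>c^2$. Let $N\subset F_n$ consist of the pairs for which $\gamma$ is a shortest geodesic on each interval $[(l-1)/L,l/L]$ and the points $u_l=\gamma(l/L)$ satisfy
$$f:=\sum_{l=1}^L\|u_{l-1}^{-1}u_l-1\|^2<1.$$
Here $u_0=1$ and $u_L=w(x)$. Our family lies in $N$, because each of its $L$ segments has length at most $c/L$, and $L(c/L)^2<1$.

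Draw $L-1$ nested loops inside the polygon, based at one corner, and label them $u_1,\dots,u_{L-1}$. This divides $\Sigma$ into $L$ faces with holonomies $u_{l-1}^{-1}u_l$. So $f$ is the Wilson action. In the orientable case, the winding number of $\det\gamma$ is the degree.

Thus $N$ is the manifold of lattice connections with $f<1$, of degree zero in the orientable case. The sets $N^t$ for $t<1$ are compact. The zero set $N^0=X_n$ is a compact real algebraic set, hence an ANR. By Proposition 3 and Lemma 1, our map deforms into $X_n$ relative to $\partial D^i$. ∎

*Remark.* In genus $g\ge1$, keep the term $-\chi/2$ in (4) and use $\sum_{\lambda>\mu}n_\lambda n_\mu\ge n-1$. This gives real index at least $2g(n-1)+2$. The same proof then gives connectivity $2g(n-1)+1$, which agrees with the sharp range in [R2, §3].

## 5. The circle, the torus and the Klein bottle

Simultaneous diagonalization gives continuous bijections
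$$\operatorname{Sym}^nS^1\to M_n(\mathbb Z),\qquad \operatorname{Sym}^n(S^1\times S^1)\to M_n(\mathbb Z^2).$$
These are homeomorphisms, since the spaces are compact Hausdorff. By (F4), we obtain the well-known equivalences
$$M(\mathbb Z)\simeq S^1,\qquad M(\mathbb Z^2)\simeq(S^1)^2\times K(\mathbb Z,2).\tag{5}$$

**Lemma 5.** *If $\Gamma_0$ is the Klein bottle group, then $M(\Gamma_0)\simeq S^1\sqcup S^1$, and the monoid $\pi_0M(\Gamma_0)$ is $\mathbb Z/2$.*

*Proof.* With $c=ab$, the relation $a^2b^2=1$ reads $aca^{-1}=c^{-1}$. So $\det\rho(c)=\pm1$ for every representation $\rho$. This sign splits $M(\Gamma_0)$ as $M^+\sqcup M^-$, and similarly in each rank.

The operator $\rho(a)$ exchanges the $\zeta$- and $\bar\zeta$-eigenspaces of $\rho(c)$, and $\rho(a)^2$ preserves them. Hence $\rho$ is a sum of characters with $c\mapsto\pm1$ and of representations
$$R(z,t)\colon\quad a\mapsto\begin{pmatrix}0&z\\1&0\end{pmatrix},\qquad c\mapsto\begin{pmatrix}e^{it}&0\\0&e^{-it}\end{pmatrix},$$
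with $z\in S^1$ and $0<t<\pi$. These are irreducible and pairwise inequivalent. For $t=0$ or $\pi$, the same formula gives a sum of two characters, with $a\mapsto\pm\sqrt z$.

For $p\ge1$, direct sum defines a map
$$R\colon\operatorname{Sym}^p(S^1\times[0,\pi])\longrightarrow M^+_{2p}.$$
We claim that it is a weak equivalence.

For $0<t<\pi$, let $O_t\subset M_{2p}^+$ be the open set where $e^{it}$ is not an eigenvalue of $\rho(c)$. These sets cover $M_{2p}^+$. Consider an intersection $O=O_{t_1}\cap\dots\cap O_{t_q}$, with $t_1<\dots<t_q$.

Contract each of the $q+1$ intervals of $[0,\pi]\setminus\{t_1,\dots,t_q\}$ linearly to a point, using $0$ for the first and $\pi$ for the last. This gives a deformation retraction of $R^{-1}(O)$. It also gives a compatible deformation retraction of $O$: keep $\rho(a)$ fixed, and move the eigenvalues $e^{\pm it}$ of $\rho(c)$ by continuous functional calculus. The relation is preserved because the motion commutes with inversion.

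On $M^+_{2p}$, the eigenvalues $1$ and $-1$ of $\rho(c)$ have even multiplicity. So the map between the two retracts is the disjoint union, over $p_0+\dots+p_q=p$, of maps
$$\prod_{j=0}^q\operatorname{Sym}^{p_j}S^1\longrightarrow\operatorname{Sym}^{2p_0}S^1\times\prod_{0<j<q}\operatorname{Sym}^{p_j}S^1\times\operatorname{Sym}^{2p_q}S^1.$$
On the middle factors this map is the identity. On the two end factors it replaces each point by its two square roots, which changes the product of the points only by a constant sign. By (F4) it is a homotopy equivalence. The claim follows from (F3).

The composite of $R$ with $\rho\mapsto\det\rho(a)$ sends $\{(z_j,t_j)\}$ to $(-1)^p\prod z_j$. This is an equivalence by (F4). So $\det\rho(a)$ defines a weak equivalence $M^+_{2p}\to S^1$. It is compatible with stabilization, and therefore $M^+\simeq S^1$.

Finally, let $\delta\in M^-$ be the character $a\mapsto1$, $c\mapsto-1$. Then $\delta\oplus\delta$ lies in $M^+$, so it is joined by a path to the unit of the monoid. Addition of $\delta$ is therefore a homotopy equivalence $M^+\to M^-$. ∎

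## 6. Proof of the theorems

Put $s=r+1$. For a finite-dimensional Hermitian space $V$, let
$$X(V)=\operatorname{Hom}(\Gamma,U(V)),\qquad Y(V)=\operatorname{Hom}(\Gamma_0,U(V))\times U(V)^r.$$
Let $i_0,\dots,i_r\colon U(V)\to U(V^s)$ be the inclusions of the diagonal blocks. Define $\beta\colon U(V)^{r+2}\to U(V^s)^{r+2}$ by
$$\beta(A,B,Y_1,\dots,Y_r)=(i_0A,\ i_0B,\ i_1Y_1,\ \dots,\ i_rY_r).$$
Different blocks commute, so
$$w\big(\beta(A,B,Y_1,\dots,Y_r)\big)=i_0\big(w_0(A,B)\big).\tag{6}$$
Hence $\beta$ restricts to a $U(V)$-equivariant map $\Phi_V\colon Y(V)\to X(V^s)$.

**Lemma 6.** *If $\dim V=n\ge2$, then $\Phi_V$ is $(n-2)$-connected.*

*Proof.* The maps $\beta$ and $i_0$ are $2n$-connected. By (6) and the five lemma, they induce a $(2n-1)$-connected map of homotopy fibres. It preserves winding numbers, so it restricts to a $(2n-1)$-connected map
$$F_n(\Gamma_0)\times U(n)^r\longrightarrow F_{sn}(\Gamma).$$
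On constant paths this is $\Phi_V$. Now apply Proposition 4 to $\Gamma_0$ and to $\Gamma$. ∎

### Proof of Theorem B

Write $M=M(\Gamma)$ and $P=M(\Gamma_0)\times M(\mathbb Z)^r$. Then $P$ is the colimit of the spaces $P_p=M_p(\Gamma_0)\times M_p(\mathbb Z)^r$. For every Hermitian space $W$, taking stable isomorphism classes gives conjugation-invariant maps $X(W)\to M$ and $Y(W)\to P$. Under these maps, $\Phi_W$ covers $\phi$.

Fix $p\ge1$, and put
$$V=(\mathbb C^p)^s,\qquad G=U(V),\qquad K=U(p)^s\subset G.$$
Let $K$ conjugate the $s$ factors of $Y(\mathbb C^p)$ separately. Then $\Phi_{\mathbb C^p}\colon Y(\mathbb C^p)\to X(V)$ is $K$-equivariant, and
$$Y(\mathbb C^p)/K=P_p,\qquad X(V)/G=M_{sp}.$$

**Fixed sets.** Let $W=V\otimes\mathbb C^q$ with $q\ge2$, where $G$ acts on the first factor. For a closed subgroup $H\le G$, write $W=\bigoplus_jV_j\otimes\mathbb C^{m_j}$, where the $V_j$ are the distinct irreducible representations of $H$ that occur. Every $m_j$ is at least $q$.

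By Schur's lemma, the centralizers of $H$ in $U(W)$ and $U(W^s)$ are $\prod U(m_j)$ and $\prod U(sm_j)$. The restriction of $\Phi_W$ to $H$-fixed sets is therefore $\prod_j\Phi_{\mathbb C^{m_j}}$. By Lemma 6, it is $(q-2)$-connected.

By (F1) and (F2), we can choose $q$ so large that $\Phi_W$ induces bijections
$$[X(V),Y(W)]^G\ \cong\ [X(V),X(W^s)]^G,\tag{7}$$
$$[Y(\mathbb C^p),Y(W)]^K\ \cong\ [Y(\mathbb C^p),X(W^s)]^K.\tag{8}$$

**A right inverse on $M_{sp}$.** An isometric embedding $\iota\colon V\to W^s$ induces a map $\iota_*\colon X(V)\to X(W^s)$, by extending representations trivially on the orthogonal complement. Take the $G$-equivariant embedding
$$\iota(v)=(v\otimes e_2,0,\dots,0).$$
By (7), there is a $G$-map $\psi\colon X(V)\to Y(W)$ with $\Phi_W\psi\simeq_G\iota_*$. Passing to isomorphism classes gives a map $\bar\psi\colon M_{sp}\to P$ such that
$$\phi\circ\bar\psi\ \simeq\ (M_{sp}\hookrightarrow M).\tag{9}$$

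**It is also a left inverse on $P_p$.** Define a $K$-map $\eta\colon Y(\mathbb C^p)\to Y(W)$ as follows. For $0\le j\le r$, let the $j$-th factor act on the $j$-th summand $\mathbb C^p$ of $V\otimes e_1$, and trivially on its complement in $W$. Then $\eta$ covers the inclusion $P_p\hookrightarrow P$.

Write $v=v_0+\dots+v_r$ according to the summands of $V$, and put
$$\iota'(v)=(v_0\otimes e_1,\dots,v_r\otimes e_1).$$
By construction, $\Phi_W\eta=\iota'_*\Phi_{\mathbb C^p}$. The embeddings $\iota$ and $\iota'$ are $K$-equivariant and have orthogonal images. So $(\cos t)\iota'+(\sin t)\iota$, for $0\le t\le\pi/2$, joins them through $K$-equivariant isometric embeddings. Therefore
$$\Phi_W\,\eta\ \simeq_K\ \iota_*\,\Phi_{\mathbb C^p}\ \simeq_K\ \Phi_W\,\psi\,\Phi_{\mathbb C^p}.$$
By (8), $\eta\simeq_K\psi\,\Phi_{\mathbb C^p}$. Passing to isomorphism classes gives
$$\bar\psi\circ\phi|_{P_p}\ \simeq\ (P_p\hookrightarrow P).\tag{10}$$

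**Conclusion.** Maps from spheres, and homotopies between them, land in finite stages. Since $p$ was arbitrary, (9) shows that $\phi$ is surjective on free homotopy classes of maps from spheres, and (10) shows that it is injective. The same argument applies to maps from a point.

The map $\phi$ is a homomorphism of topological monoids. By §5, $\pi_0P\cong\pi_0M$ is a group. In a connected H-space, free and based homotopy classes of spheres agree, so $\phi$ is a weak equivalence on identity components. All translations are homotopy equivalences, so it is a weak equivalence on every component. Both spaces have CW homotopy type by §2. Hence $\phi$ is a homotopy equivalence. ∎

### Proof of Theorem A

If $\Sigma$ is orientable of genus $g\ge1$, then $r=2g-2$. Theorem B, (5) and (F4) give
$$M(\pi_1\Sigma)\ \simeq\ (S^1)^{2g}\times K(\mathbb Z,2)\ \simeq\ \operatorname{Sym}^\infty\Sigma.$$

If $\Sigma$ is non-orientable, then $k=1-\chi(\Sigma)=r+1$. Theorem B, (5) and Lemma 5 give
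$$M(\pi_1\Sigma)\ \simeq\ (S^1\sqcup S^1)\times(S^1)^r\ =\ (S^1)^k\sqcup(S^1)^k.\qquad∎$$
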